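\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\cost}{\mathit{cost}}
\newcommand{\gain}{\mathit{gain}}
\newcommand{\Oh}{\mathcal{O}}

\title{The Price of Anarchy of Network Creation Games\\ with Non-Uniform Interests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a Network Creation Game, $n$ selfish agents buy incident edges at price $\alpha$ in order to be close to all other agents. Users of real networks, however, care about only some of the other users. Halevi and Mansour~[WINE'07] modeled this by a friendship graph and placed the worst-case Price of Anarchy between $\Omega(\log n/\log\log n)$ and $\Oh(\sqrt n)$. We close this exponential gap: the answer is $\Theta(n^{1/3})$. We also determine how the Price of Anarchy depends on the edge price and on the average number $\delta$ of friends. It equals $\min\{\alpha\delta,\sqrt{\alpha n}\}/(\alpha+\delta)$, up to a polylogarithmic factor and an additive term $2^{\Oh(\sqrt{\log n})}$. For the game with arbitrary traffic by Albers et al.~[SODA'06] we prove the tight bounds $\Theta(n^{1/3})$ for symmetric traffic and $\Theta(\sqrt n)$ in general. Our upper bound proofs for symmetric traffic resemble an argument which Bil\`o et al.~[SPAA'19] developed for geometric network creation, in which both agents of a pair are offered an edge to the same intermediate node.
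\end{abstract}

\section{Introduction}
Peer-to-peer overlays, social networks and the Internet are built by their participants, each of whom pays for some links and profits from the links of the others. The Network Creation Game (NCG) of Fabrikant et al.~\cite{Fab03} is the standard model of this process. Its agents are the nodes of a network, and they weigh the price of their edges against the sum of their distances to all other nodes. The damage done by selfishness is measured by the Price of Anarchy, which compares the worst equilibrium with the best centrally designed network. In the NCG this ratio is known to be subpolynomial in the number of agents~\cite{De12}.

This guarantee is proved under the assumption that everybody is equally interested in everybody else, which is rarely true in a large network. Two of the earliest variants of the game drop the assumption. Albers et al.~\cite{Al06} let the agents send arbitrary amounts of traffic, and Halevi and Mansour~\cite{HM07} let each agent count only the distances to her friends. For the latter model the known bounds on the Price of Anarchy are $\Omega(\log n/\log\log n)$ and $\Oh(\sqrt n)$. They leave open whether selfish agents with mutual interests build almost optimal networks or can be off by a polynomial factor.

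We show that the loss is polynomial and find its exact order. The main tool resembles an argument for a different generalization of the NCG, due to Bil\`o, Friedrich, Lenzner and Melnichenko~\cite{BFLM19}, in which the interests are uniform but the edge lengths are not.

\subsection{Model and Notation}
An instance consists of a set $V$ of $n\ge 2$ agents, an edge price $\alpha>0$, and an amount of \emph{traffic} $t(u,v)\ge0$ for each ordered pair of agents, with $t(u,u)=0$. We assume that every agent takes part in the communication, i.e., she sends or receives some positive traffic. For a set $P$ of ordered pairs let $t(P)=\sum_{(u,v)\in P}t(u,v)$, and let $W=t(V\times V)$.

A strategy of agent $u$ is a set $S_u\subseteq V\setminus\{u\}$. She buys, and \emph{owns}, the undirected edge $(u,v)$ for each $v\in S_u$. The bought edges form the network $G$, which we always consider together with its edge ownership. We write $d(u,v)$ for the hop-distance in $G$, which is $\infty$ between different components. With the convention $0\cdot\infty=0$, agent $u$ pays
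\[
\cost(u,G)=\alpha|S_u|+\sum_{v\in V}t(u,v)\,d(u,v).
\]
The \emph{social cost} is $\cost(G)=\sum_u\cost(u,G)$, and $D(G)=\sum_{u,v}t(u,v)d(u,v)$ is the \emph{distance cost}. The minimum social cost of an instance is denoted by $\OPT$.

A network is a \emph{(pure) Nash Equilibrium (NE)} if no agent can lower her cost by changing her own strategy. It is a \emph{strict} NE if every such change raises her cost. In a NE all costs are finite and every edge has one owner. The \emph{Price of Anarchy (PoA)} of a class of instances is the supremum of $\cost(G)/\OPT$ over its instances and their NE networks $G$. Logarithms are binary, $x^+=\max\{x,0\}$, and all hidden constants are absolute.

\paragraph{Model Variants}
Besides \emph{general traffic} we study \emph{symmetric traffic}, where $t(u,v)=t(v,u)$ for all $u,v$. The model of Halevi and Mansour is the case of symmetric traffic with values in $\{0,1\}$. Here $u$ and $v$ are \emph{friends} if $t(u,v)=1$, we speak of a \emph{friendship graph}, and $\delta=W/n\ge1$ is the average number of friends. The complete friendship graph gives the original NCG. Our bounds for friendship graphs are expressed by
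\[
\Phi=\Phi(n,\alpha,\delta)=\frac{\min\{\alpha\delta,\sqrt{\alpha n}\}}{\alpha+\delta}.
\]

\subsection{Related Work}
We restrict ourselves to work on the PoA of the NCG and of its non-uniform variants. See also Table~\ref{tab}.

For the NCG, Fabrikant et al.~\cite{Fab03} proved the bound $\Oh(\sqrt\alpha)$ and Albers et al.~\cite{Al06} the bound $\Oh(n^{1/3})$. Demaine et al.~\cite{De12} improved this to $2^{\Oh(\sqrt{\log n})}$ by showing that balls in an equilibrium grow quickly. Constant bounds hold for $\alpha\le n^{1-\varepsilon}$~\cite{De12} and for $\alpha>(1+\varepsilon)n$~\cite{AM19}. All these results concern uniform interests.

Albers et al.~\cite{Al06} also introduced the game with arbitrary positive traffic. Their upper bounds depend on the smallest and on the total amount of traffic, and as a function of $n$ alone they give $\Oh(n)$. Closest to our work is the paper of Halevi and Mansour~\cite{HM07}. For friendship graphs they showed that equilibria exist if $\alpha\le1$ or $\alpha\ge2$, and they bounded the PoA by
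\begin{equation}\label{eq:HM}
\Oh\Big(1+\min\big\{\alpha,\ \delta,\ \log n+\sqrt{n\alpha/\delta},\ \sqrt{n\delta/\alpha}\big\}\Big)=\Oh(\sqrt n).
\end{equation}
Their lower bound is $\Omega(\log n/\log\log n)$. We are not aware of any later improvement on either side. Cord-Landwehr et al.~\cite{CHKS12} obtained tight bounds for a different game with interests, in which edges have no price, can only be swapped, and serve to minimize the maximum distance.

Non-uniform edge lengths were introduced by Bil\`o et al.~\cite{BFLM19}, who proved that the PoA for metric lengths is $(\alpha+2)/2$. Their upper bound treats each pair $u,v$ separately. It picks a node $z$ between $u$ and $v$ and uses that \emph{neither} of the two agents wants to buy an edge to $z$. Each of the two resulting inequalities contains unknown distances, but these cancel when the inequalities are combined. Friedemann et al.~\cite{Fri21} and Gawendowicz et al.~\cite{GLW25} continued this line for non-metric lengths and for bilateral edge formation. From the last two papers we take the idea of bounding the edge cost by letting each agent drop her edges outside a fixed sparse subgraph. None of the three papers analyzes non-uniform traffic.

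\begin{table}[ht]
\caption{Bounds on the PoA. The lower bounds in the second and third row use instances whose average number of friends lies between $\delta/8$ and $\delta$.}\label{tab}
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{@{}lll@{}}\toprule
\textbf{Model}&\textbf{Previous bounds}&\textbf{This paper}\\\midrule
Friendship graphs&$\Omega\big(\frac{\log n}{\log\log n}\big)$, $\Oh(\sqrt n)$ \cite{HM07}&$\Theta(n^{1/3})$ (Cor.~\ref{cor:main})\\
\quad with $\alpha\delta^2\le n$&$\Oh(1+\min\{\alpha,\delta\})$ \cite{HM07}&matching lower bound (Thm.~\ref{thm:lower})\\
\quad with $\alpha\delta^2>n$&bound \eqref{eq:HM} \cite{HM07}&$\Omega(\Phi)$, $\Oh(\Phi\log^3n)+2^{\Oh(\sqrt{\log n})}$ (Thm.~\ref{thm:fine}, \ref{thm:lower})\\
Symmetric traffic&$\Oh(n)$ \cite{Al06}&$\Theta(n^{1/3})$ (Cor.~\ref{cor:main})\\
General traffic&$\Oh(n)$ \cite{Al06}&$\Theta(\sqrt n)$ (Thm.~\ref{thm:general})\\\bottomrule
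\end{tabular}
\end{table}

\subsection{Our Contribution}
Our main result is that the PoA of the game of Halevi and Mansour is $\Theta(n^{1/3})$. Thus neither of the earlier bounds was tight. The upper bound holds for all symmetric traffic. To prove it we use a counting argument which, like the argument of Bil\`o et al., is two-sided (Lemma~\ref{lem:two}). If $u$ has much long-distance traffic, then her shortest paths must pass many different intermediate nodes, since otherwise she would buy an edge to one of them. But each of these nodes is a shortcut to $u$ for \emph{all} her distant partners, and they must refuse it as well. The unknown number of intermediate nodes cancels when the two conditions are combined.

We then determine the PoA for all edge prices and all densities of the friendship graph. It is $\Phi$, up to a factor $\Oh(\log^3n)$ and an additive term $2^{\Oh(\sqrt{\log n})}$. In particular, the bound of Demaine et al.\ for the NCG extends to every friendship graph with $\delta\ge\sqrt{\alpha n}$ or $\alpha\ge n$. This needs a structure theorem. Roughly speaking, it says that an equilibrium, viewed at a subpolynomial resolution, consists of $\Oh(n\log^2n/\alpha)$ junctions and paths, with trees attached to them.

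Finally, we show that the PoA for general traffic is $\Theta(\sqrt n)$. Hence the cube root really depends on both agents of a pair caring about their distance.

\section{Preliminaries}
In a network of finite social cost no node is isolated, and in a star all distances are at most~$2$. Therefore
\begin{equation}\label{eq:opt}
\alpha n/2+W\ \le\ \OPT\ \le\ \alpha n+2W.
\end{equation}
In a network of finite social cost we define, for $u,z\in V$,
\[
\gain(u,z)=\sum_{v:\,t(u,v)>0}t(u,v)\,\big(d(u,v)-1-d(z,v)\big)^+ .
\]

\begin{lemma}\label{lem:gain}
(a) In a NE we have $\gain(u,z)\le\alpha$ for all $u,z\in V$.

(b) If $S_u=\emptyset$ and $\gain(u,z)<\alpha$ for all $z$, then every strategy change raises the cost of $u$.
\end{lemma}
\begin{proof}
Suppose that $u$ keeps her edges and buys further edges to a non-empty set $S$. A shortest path from $u$ does not return to $u$, so her new distance to $v$ is $\min\{d(u,v),\,1+\min_{z\in S}d(z,v)\}$. Her distance cost thus drops by at most $\sum_{z\in S}\gain(u,z)$, with equality if $|S|=1$. This gives (b). It also gives (a), since $\gain(u,z)=0$ if $z$ is $u$ or a neighbor of $u$.
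\end{proof}

The next lemma reduces the social cost to the distance cost. We use the theorem of Alth\"ofer et al.~\cite{ADDJS93} that, for every integer $k\ge1$, every graph on $n$ nodes has a spanning subgraph with at most $2n^{1+1/k}$ edges in which all distances grow by a factor of at most $2k-1$.

\begin{lemma}\label{lem:edges}
For every NE $G$ and every integer $k\ge1$ we have $\cost(G)\le2\alpha n^{1+1/k}+(2k-1)D(G)$.
\end{lemma}
\begin{proof}
Let $G'$ be such a subgraph of $G$. If $u$ drops all her edges outside $G'$, the network still contains $G'$. So the price of these edges is at most $(2k-2)\sum_vt(u,v)d(u,v)$. Summing over $u$, the edges outside $G'$ cost at most $(2k-2)D(G)$.
\end{proof}

\section{Symmetric Traffic}
For each pair $(u,v)$ with positive traffic in a NE we fix a shortest path $\pi(u,v)$. If $L\ge 2$ is a power of two and $d(u,v)\ge L$, then the \emph{checkpoint} $c_L(u,v)$ is the node of $\pi(u,v)$ at distance $L/2$ from $u$. The following lemma is the core of the paper.

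\begin{lemma}\label{lem:two}
Let $G$ be a NE for symmetric traffic and let $L\ge8$ be a power of two. Let $P$ be a set of ordered pairs with positive traffic and distance at least $L$. If $Z\subseteq V$ contains a node within distance $L/8$ of $c_L(u,v)$ for every $(u,v)\in P$, then
\[
L\cdot t(P)\le4\alpha n\sqrt{|Z|}.
\]
\end{lemma}
\begin{proof}
For $(u,v)\in P$ choose such a node $z(u,v)\in Z$. For each agent $u$ put
\[
t_u=\sum_{v:\,(u,v)\in P}t(u,v)\qquad\text{and}\qquad Z_u=\{z(u,v):(u,v)\in P\}.
\]
We first offer the nodes of $Z_u$ to $u$. If $z=z(u,v)$, then $d(z,v)\le d(u,v)-L/2+L/8$, and so $d(u,v)-1-d(z,v)\ge 3L/8-1\ge L/4$. By Lemma~\ref{lem:gain}, for fixed $u$ and $z$ the pairs with $z(u,v)=z$ carry traffic at most $4\alpha/L$. Hence
\begin{equation}\label{eq:u}
t_u\le\frac{4\alpha}{L}\,|Z_u|.
\end{equation}
Now we offer the same nodes to the partners of $u$. Every $z\in Z_u$ has $d(z,u)\le5L/8$. So $d(v,u)-1-d(z,u)\ge L/4$ holds for \emph{every} $v$ with $(u,v)\in P$, whether or not $z=z(u,v)$. Lemma~\ref{lem:gain} yields, for all $v\in V$ and $z\in Z$,
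\[
\sum_{u:\ (u,v)\in P,\ z\in Z_u}t(v,u)\le\frac{4\alpha}{L}.
\]
We sum over $v$ and $z$ and use $t(v,u)=t(u,v)$ to get
\begin{equation}\label{eq:v}
\sum_ut_u|Z_u|\le\frac{4\alpha}{L}\,n|Z|.
\end{equation}
The Cauchy--Schwarz inequality, \eqref{eq:u} and \eqref{eq:v} now give
\[
t(P)^2\le n\sum_ut_u^2\le\frac{4\alpha n}{L}\sum_ut_u|Z_u|\le\Big(\frac{4\alpha n}{L}\Big)^2|Z|.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:sym}
The PoA for symmetric traffic is in $\Oh(n^{1/3})$.
\end{theorem}
\begin{proof}
Let $G$ be a NE and let $L_0$ be the smallest power of two with $L_0\ge16n^{1/3}$. For a power of two $L\ge L_0$, let $P_L$ consist of the pairs with positive traffic and distance in $[L,2L)$. Among their checkpoints choose a maximal set $Z$ with pairwise distances larger than $L/8$. By maximality, $Z$ satisfies the assumption of Lemma~\ref{lem:two}. Every $z\in Z$ is the middle node of a path with $L/8$ edges, and these paths are node-disjoint. Thus $|Z|\le8n/L$, and
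\[
D(G)\le L_0W+\sum_{L\ge L_0}2L\cdot t(P_L)\le L_0W+8\alpha n\sum_{L\ge L_0}\sqrt{8n/L}=\Oh\big(n^{1/3}(W+\alpha n)\big),
\]
because the sums range over powers of two. Lemma~\ref{lem:edges} with $k=3$ and \eqref{eq:opt} finish the proof.
\end{proof}

\subsection{Friendship Graphs}
For friendship graphs each pair carries at most one unit of traffic, so an expensive edge on a short cycle has to serve many different friends. We use this to find much smaller sets $Z$ for Lemma~\ref{lem:two} when $\alpha$ is large. Afterwards we construct equilibria which match our upper bounds.

\paragraph{Structure of Equilibria}
Fix a NE $G$ for a friendship graph. Its \emph{core} is the subgraph which remains after repeatedly deleting nodes of degree at most one. A component of $G$ with a cycle consists of a component of the core and of disjoint trees, one rooted at each core node $y$. We write $A(y)$ for the node set of this tree, including $y$, and call $y$ the \emph{root} of the nodes in $A(y)$. A path between two core nodes stays in the core.

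A \emph{branch node} is a node with at least three neighbors in the core. A \emph{thread} is a path of positive length in the core whose ends are branch nodes and whose inner nodes are not. We allow its two ends to coincide. The threads partition the edges of those components of the core which are not cycles, and every path between branch nodes is a concatenation of threads. Put
\[
h=8\lceil\log n\rceil,\qquad T=7h^2,\qquad\mu=Tn/\alpha.
\]
A thread with $\lambda$ edges is \emph{tight} if it lies on a cycle of length at most $T\lambda$.

\begin{lemma}\label{lem:owner}
Let $x$ own an edge $(x,y)$ on a cycle of length at most $\ell$. Then $x$ has at least $\alpha/\ell$ friends. If $y$ is not a branch node, then $|A(y)|\ge\alpha/(2\ell)$.
\end{lemma}
\begin{proof}
Let $U$ be the set of friends $v$ of $x$ such that all shortest paths from $x$ to $v$ start with $(x,y)$. Deleting this edge increases the distance from $x$ to each node of $U$ by at most $\ell$ and does not affect her other friends. Hence $|U|\ge\alpha/\ell$.

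Suppose that $y$ is not a branch node, and let $y'\ne x$ be its other neighbor in the core. It suffices to show $|U\setminus A(y)|\le|U\cap A(y)|$, and we may assume that $U\setminus A(y)\neq\emptyset$. A shortest path from $x$ to a node of $U\setminus A(y)$ starts with $x,y,y'$. In particular, $x$ and $y'$ are not adjacent. Let $x$ replace $(x,y)$ by $(x,y')$. She gets closer to each node of $U\setminus A(y)$, loses at most one step to each node of $U\cap A(y)$, and loses nothing to her other friends. As this move is not improving, the inequality follows.
\end{proof}

\begin{lemma}\label{lem:tight}
The number $\tau$ of tight threads with at least three edges is at most $12\mu$.
\end{lemma}
\begin{proof}
In such a thread with $\lambda$ edges, $\lambda-2\ge\lambda/3$ edges join two inner nodes. Their non-owning endpoints form a set of at least $\lambda/6$ inner nodes $y$, and each of them has $|A(y)|\ge\alpha/(2T\lambda)$ by Lemma~\ref{lem:owner}. So at least $\alpha/(12T)$ nodes have their root in the interior of the thread. Different threads have disjoint interiors.
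\end{proof}

Let $X$ be the set of ends of the tight threads with at most two edges. Our next step is to show that few threads reach far away from $X$. We need the Moore bound of Alon, Hoory and Linial~\cite{AHL02} in the following form: a simple graph with average degree at least $\Delta\ge2$ and girth at least $2r$ has at least $(\Delta-1)^{r-1}$ nodes. Since $(7/5)^{h/2-1}>n$, it implies:
\begin{itemize}
\item[$(*)$] A multigraph on $n'\le n$ nodes without a cycle of length at most $h$ has at most $6n'/5$ edges.
\end{itemize}
Here loops and pairs of parallel edges count as cycles.

\begin{lemma}\label{lem:remote}
Let $s\ge2$, and let $Z\subseteq X$ be such that all nodes of $X$ are within distance $s$ of $Z$. Then at most $6|Z|+60\mu$ threads contain a node at distance more than $3s$ from $Z$.
\end{lemma}
\begin{proof}
The distance to the empty set is taken to be $\infty$. For $0\le i\le h$ put $\rho_i=2s+is/h$. Let $e_i$ be the number of threads which contain a node at distance more than $\rho_i$ from $Z$, and let $V_i$ be the set of branch nodes at distance more than $\rho_i$ from $Z$. Counting ends of threads gives $3|V_i|\le2e_i$.

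Fix $i<h$. Map each node of $V_i$ to itself and every other branch node to a nearest node of $Z$. We define a multigraph $H_i$ on $V_i\cup Z$: each non-tight thread counted by $e_{i+1}$ becomes an edge between the images of its ends. A tight thread with at most two edges lies within distance $s+1\le\rho_0$ of $Z$ and is not counted by $e_{i+1}$. So $H_i$ has at least $e_{i+1}-\tau$ edges.

Assume that $H_i$ has a cycle with at most $h$ edges. Let $\theta$ be a longest thread on this cycle, and let $\lambda$ be its length. We turn the cycle into a closed walk in $G$. Whenever two consecutive threads meet in a node $z\in Z$, we join their respective ends by two shortest paths to $z$, each of length at most $\rho_i\le3s$. These joining paths are concatenations of threads and stay within distance $\rho_i$ of $Z$, so they share no edge with $\theta$. The walk therefore uses each edge of $\theta$ exactly once, and $\theta$ lies on a cycle which is no longer than the walk.

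If the cycle in $H_i$ avoids $Z$, then the walk has length at most $h\lambda$. Otherwise one of its threads has an end within distance $\rho_i$ of $Z$ and also a node at distance more than $\rho_{i+1}$ from $Z$. Then $\lambda>s/h$, and the walk has length at most $h\lambda+6sh\le7h^2\lambda$. In both cases $\theta$ is tight, a contradiction.

Thus $(*)$ applies to $H_i$, and we obtain
\[
e_{i+1}\le\tau+\tfrac65\big(|Z|+|V_i|\big)\le\tau+\tfrac65|Z|+\tfrac45e_i .
\]
It follows that $e_h\le5\tau+6|Z|+(4/5)^he_0$. The last term is less than $1$, since $e_0<n^2$ and $(4/5)^8<1/4$. By integrality $e_h\le5\tau+6|Z|$, and Lemma~\ref{lem:tight} gives the claim.
\end{proof}

It remains to cover $X$ with few balls. Let $N(r)$ be the largest size of a subset of $X$ with pairwise distances larger than $r$. The next lemma plays the role of the ball growing step of Demaine et al.~\cite{De12}. Individual balls need not grow in our setting, so we count globally.

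\begin{lemma}\label{lem:growth}
For every power of two $r\ge64$ we have $N(r)\le2\mu+\frac{16T}{r}\big(13N(r/32)+120\mu\big)$.
\end{lemma}
\begin{proof}
Put $s=r/32$ and $R=r/4$. Let $Y\subseteq X$ be a set which attains $N(r)$, and let $Z\subseteq X$ be a maximal set with pairwise distances larger than $s$. Then $|Z|\le N(s)$, and Lemma~\ref{lem:remote} applies to $Z$. Note that every node is within distance $r/2$ of at most one node of $Y$.

Let $Q$ be the set of core nodes which have distance exactly $R$ from some $y\in Y$ and distance more than $3s$ from $Z$. For $c\in Q$ take a shortest path from this node $y$ to $c$. Its last edge lies on a thread which is counted in Lemma~\ref{lem:remote}, and the path enters this thread from one of its two sides, say at the end $b$. The thread and the side determine $y$, because $d(y,b)\le R$. They also determine $c$, which is reached after $R-d(y,b)$ steps along the thread. Hence $|Q|\le2(6|Z|+60\mu)$, and
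\begin{equation}\label{eq:targets}
|Z\cup Q|\le13N(s)+120\mu .
\end{equation}

Each $y\in Y$ is incident to an edge on a cycle of length at most $2T$. Let $x_y$ be the owner of this edge, so that $d(x_y,y)\le1$. Consider all pairs $(y,v)$ where $y\in Y$ and $v$ is a friend of $x_y$. By Lemma~\ref{lem:owner} there are at least $|Y|\alpha/(2T)$ of them. Call a pair \emph{local} if the root of $v$ has distance less than $R$ from $y$. Each $v$ occurs in at most one local pair, so there are at most $n$ local pairs.

If $(y,v)$ is not local, then a shortest path from $y$ to $v$ contains a core node $c$ at distance $R$ from $y$. Either $c\in Q$ or $c$ is within distance $3s$ of $Z$. So we can assign the pair to a node $z\in Z\cup Q$ with $d(c,z)\le3s$. Then
\[
d(x_y,v)-1-d(z,v)\ge\big(d(y,v)-2\big)-\big(d(y,v)-R+3s\big)=5r/32-2\ge r/8 .
\]
Moreover, $d(y,z)\le R+3s<r/2$, so all pairs assigned to $z$ have the same $y$. By Lemma~\ref{lem:gain}, applied to $x_y$ and $z$, there are at most $8\alpha/r$ such pairs. Altogether,
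\[
\frac{\alpha}{2T}\,N(r)\le n+\frac{8\alpha}{r}\,|Z\cup Q|,
\]
and the claim follows from \eqref{eq:targets}.
\end{proof}

\begin{theorem}\label{thm:structure}
There is a power of two $K=2^{\Oh(\sqrt{\log n})}$ with the following property. Every NE for a friendship graph has a set $Z$ of at most $12\mu$ nodes such that all but at most $132\mu$ threads lie entirely within distance $3K$ of $Z$.
\end{theorem}
\begin{proof}
Let $j=\lceil\sqrt{\log n}\rceil$, and let $r_0$ be the smallest power of two with $r_0\ge1920\,T\,2^j$. Put $r_i=32^ir_0$ and $K=r_j$. Lemma~\ref{lem:growth} gives $N(r_i)\le3\mu+2^{-j-1}N(r_{i-1})$ for $i\ge1$. As $N(r_0)\le n$, we get
\[
N(K)\le6\mu+2^{-j(j+1)}n\le6\mu+\tfrac12 .
\]
Since $N(K)$ is an integer, this implies $N(K)\le12\mu$. Now let $Z\subseteq X$ be a maximal set with pairwise distances larger than $K$, and apply Lemma~\ref{lem:remote} with $s=K$.
\end{proof}

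\paragraph{Price of Anarchy}
We combine Theorem~\ref{thm:structure} with Lemma~\ref{lem:two}. The easy case $\alpha\delta^2\le n$ of the next theorem is, up to the constant, already contained in~\cite{HM07}.

\begin{theorem}\label{thm:fine}
Every NE $G$ for a friendship graph satisfies
\[
\frac{\cost(G)}{\OPT}\le\Oh(\Phi\log^3n)+2^{\Oh(\sqrt{\log n})}.
\]
If $\alpha\delta^2\le n$, then the ratio is at most $1+2\Phi$.
\end{theorem}
\begin{proof}
Every agent could replace her strategy by direct edges to all her friends. So $\cost(G)\le(\alpha+1)n\delta$, and by \eqref{eq:opt} the ratio is at most $1+2\alpha\delta/(\alpha+\delta)$. This settles the case $\alpha\delta^2\le n$. From now on we have $\Phi=\sqrt{\alpha n}/(\alpha+\delta)$.

We first deal with the tree-like parts of the shortest paths. Let $B$ consist of all branch nodes and of one node from each component of the core which is a cycle. Then $G-B$ is a forest, and each of its trees has at most two neighbors in $B$. Decompose each tree recursively by removing a centroid, i.e., a node whose removal leaves subtrees of at most half the size. Every node belongs to at most $\log n+1$ trees of this decomposition. The \emph{portals} of a node $u\notin B$ are the centroids of the trees containing $u$, together with the neighbors in $B$ of its tree in $G-B$. A node of $B$ is its own only portal. Thus every node has at most $\log n+3$ portals.

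Let $(u,v)$ be an ordered pair of friends. If $\pi(u,v)$ meets $B$, let $a$ and $b$ be its first and its last node in $B$. Otherwise the path contains the centroid of the smallest tree of the decomposition which contains the whole path, and we let $a=b$ be this centroid. In both cases $a$ is a portal of $u$ and $b$ is a portal of $v$. If $a\ne b$, then both are branch nodes.

We have $d(u,v)-1-d(a,v)=d(u,a)-1$. So Lemma~\ref{lem:gain}, applied to every agent and each of her portals, bounds the sum of $d(u,a)-1$ over all pairs by $\alpha n(\log n+3)$. As friendship is mutual, the same holds for $d(b,v)-1$. Hence
\begin{equation}\label{eq:portals}
\sum_{(u,v)}\big(d(u,a)+d(b,v)\big)\le2W+2\alpha n(\log n+3).
\end{equation}

Take $K$ and $Z$ from Theorem~\ref{thm:structure}. Call the pair $(u,v)$ \emph{long} if $d(u,v)\ge32K$ and $d(u,a)+d(b,v)<d(u,v)/4$. By \eqref{eq:portals}, the other pairs contribute $\Oh(KW+\alpha n\log n)$ to $D(G)$.

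For a power of two $L\ge32K$ let $P_L$ be the set of long pairs with distance in $[L,2L)$. Such a pair has $d(u,a)<L/2<d(u,b)$. So its checkpoint $c_L(u,v)$ lies between the branch nodes $a$ and $b$, on a thread which is part of $\pi(u,v)$ and thus has fewer than $2L$ edges. We extend $Z$ to a set $Z_L$ as follows. On each of the at most $132\mu$ exceptional threads of Theorem~\ref{thm:structure} which has fewer than $2L$ edges, we add the nodes at positions $0,L/8,2L/8,\dots$ along the thread. Then $|Z_L|\le12\mu+16\cdot132\mu$. Since $3K\le L/8$, all checkpoints of $P_L$ are within distance $L/8$ of $Z_L$. By Lemma~\ref{lem:two}, the pairs in $P_L$ contribute at most $2L\cdot t(P_L)=\Oh(\alpha n\sqrt\mu)$ to $D(G)$.

At most $\log n$ of the sets $P_L$ are non-empty, and $\alpha\sqrt\mu=\Oh(\sqrt{\alpha n}\log n)$. Therefore
\[
D(G)=\Oh\big(KW+\alpha n\log n+n\sqrt{\alpha n}\log^2n\big).
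\]
Lemma~\ref{lem:edges} with $k=\lceil\log n\rceil$ gives $\cost(G)=\Oh(\alpha n+D(G)\log n)$. Dividing by $\OPT\ge n(\alpha+\delta)/2$ proves the theorem.
\end{proof}

For the lower bound we imitate a complete graph with long edges by a subdivided clique. In this graph no node is close to more than two of the original nodes, so no single shortcut is worth its price. Additional friendships hold the edges of the clique in place.

Let $m\ge3$, $L\ge2$, $q\ge3$ and $k\ge p\ge1$ be integers. The \emph{skeleton} consists of $m$ \emph{hubs}, any two of which are joined by their own path with $L$ edges. Its shortest cycles have length $3L$. Each skeleton edge is owned by an arbitrary one of its endpoints. We attach three kinds of leaves: $q$ \emph{anchors} to every skeleton node, $k$ \emph{clients} to every hub, and any number of \emph{fillers} to one hub. The edge to a leaf is owned by its skeleton endpoint. The friendships are as follows.
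\begin{itemize}
\item[(F1)] Every leaf is a friend of its neighbor.
\item[(F2)] If $x$ owns the skeleton edge $(x,y)$, then $x$ is a friend of all anchors of $y$.
\item[(F3)] For any two hubs, the friendships between their two sets of clients form a $p$-regular bipartite graph.
\end{itemize}

\begin{lemma}\label{lem:stable}
If $pL+1<\alpha<qL$, then this network is a strict NE.
\end{lemma}
\begin{proof}
Note that $\alpha>3$. Leaves own no edges, so for them we check the condition of Lemma~\ref{lem:gain}(b). An anchor or a filler has all her friends within distance $2$, so all her gains are at most~$1$.

A client $u$ is adjacent to her hub, and her other friends are at distance $L+2$. Let $z$ be a skeleton node. A friend of $u$ attached to the hub $g$ contributes $(L-d(z,g))^+$ to $\gain(u,z)$. There are two hubs whose distances from $z$ sum to $L$, and all other hubs have distance at least $L$ from $z$. Hence $\gain(u,z)\le pL$. A leaf $z'$ attached to $z$ is farther than $z$ from every node except $z'$ itself, so $\gain(u,z')\le pL+1<\alpha$.

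Now let $x$ be a skeleton node. She has to keep the edges to her own leaves, since otherwise one of her friends becomes isolated. Let $Y$ be the set of skeleton nodes to which she owns an edge. Her remaining friends are exactly the anchors of the nodes in $Y$. Let $G'$ be the network without the edges from $x$ to $Y$. As all cycles have length at least $3L$, any two nodes of $Y\cup\{x\}$ have distance at least $3L-2$ in $G'$. For $y\in Y$ let $B_y$ be the set of nodes at distance less than $L$ from $y$ in $G'$. These sets are disjoint, and $B_y$ contains the anchors of $y$.

Suppose that $x$ buys edges to her own leaves and to a set $S$ of other nodes. We charge to each $y\in Y$ the amount $\alpha|S\cap B_y|$ plus the new distances from $x$ to the anchors of $y$. If $S\cap B_y=\{y\}$, then the charge is $\alpha+2q$. In all other cases it is larger:
\begin{itemize}
\item If $S\cap B_y=\emptyset$, then each anchor of $y$ has distance at least $L+2$ from $x$. The charge is at least $qL+2q>\alpha+2q$.
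\item If $S\cap B_y=\{z\}$ with $z\ne y$, then each anchor of $y$ other than $z$ has distance at least $3$ from $x$. The charge is at least $\alpha+3q-2>\alpha+2q$.
\item If $|S\cap B_y|=i\ge2$, then at most $i$ anchors of $y$ are adjacent to $x$. The charge is at least $i\alpha+2q-i>\alpha+2q$.
\end{itemize}
Apart from the fixed cost for her own leaves, $x$ pays the sum of the charges, plus $\alpha$ for each node of $S$ outside the sets $B_y$. So $S=Y$ is her unique best choice.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $n\in\mathbb N$, $\alpha>0$ and $\delta\ge1$ satisfy $\Phi=\Phi(n,\alpha,\delta)\ge18$. Then there is a friendship graph on $n$ agents, with an average number of friends between $\delta/8$ and $\delta$, which for edge price $\alpha$ has a connected strict NE $G$ with $\cost(G)\ge\frac{\Phi}{128}\cdot\OPT$.
\end{theorem}
\begin{proof}
Put $M=\min\{\delta,\sqrt{n/\alpha}\}$, so that $\Phi=\alpha M/(\alpha+\delta)$. The assumption gives $\delta\ge M\ge18$ and $\alpha\ge\alpha M/\delta\ge18$. It also gives $\delta\le\alpha M/18\le n/(18M)\le n/3$. We choose
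\[
m=\Big\lfloor\frac M2\Big\rfloor,\quad p=\Big\lceil\frac\delta m\Big\rceil,\quad L=\Big\lfloor\frac\alpha{2p}\Big\rfloor,\quad q=\Big\lfloor\frac\alpha L\Big\rfloor+1,\quad k=\Big\lfloor\frac n{2m}\Big\rfloor .
\]
Then $m-1\ge M/3$, and $\delta/m\ge2$ implies $p\le3\delta/(2m)$. Hence $p\le k$ and $\alpha/(2p)\ge\alpha M/(9\delta)\ge2$. It follows that $L\ge2$, $L\ge\alpha/(4p)$, $q\ge3$ and $pL+1<\alpha<qL$. So Lemma~\ref{lem:stable} applies.

The skeleton has at most $m^2L/2$ nodes and at most $m^2L/2$ edges, and $(q+1)L\le\alpha+2L\le2\alpha$. Thus there are at most $m^2\alpha\le n/4$ skeleton nodes and anchors in total. The number $mk$ of clients lies between $n/4$ and $n/2$. We add fillers to get exactly $n$ agents.

The friendships (F1) and (F2) contribute at most $2n$ and $n/2$ to $W$, respectively. The friendships (F3) contribute $mk\cdot p(m-1)$, which lies between $n\delta/8$ and $3n\delta/4$. Hence $n\delta/8\le W\le n\delta$, and \eqref{eq:opt} gives $\OPT\le2n(\alpha+\delta)$. On the other hand, the distances between clients show that
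\[
\cost(G)\ge mk\cdot p(m-1)\cdot L\ge\frac n4\cdot\frac M3\cdot\frac\alpha4\ge\frac{n\alpha M}{64}.\qedhere
\]
\end{proof}

For $\alpha=\delta=n^{1/3}$ we have $\Phi=n^{1/3}/2$. Together with Theorem~\ref{thm:sym} this gives our main result.

\begin{corollary}\label{cor:main}
The PoA is in $\Theta(n^{1/3})$, both for friendship graphs and for symmetric traffic.
\end{corollary}

Theorems~\ref{thm:fine} and~\ref{thm:lower} also determine the exponent of the PoA for all other parameters.

\begin{corollary}
Fix $a>0$ and $0\le b\le1$, and put $\gamma=\min\{a+b,\frac{1+a}2\}-\max\{a,b\}$. For $\alpha=n^a$ and friendship graphs with $n^b/8\le\delta\le n^b$, the PoA is $n^{\gamma+o(1)}$ if $\gamma>0$, and it is at most $2^{\Oh(\sqrt{\log n})}$ otherwise.
\end{corollary}

\section{General Traffic}
Without symmetry, inequality \eqref{eq:v} is not available, and the PoA is indeed higher.

\begin{theorem}\label{thm:general}
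The PoA for general traffic is in $\Theta(\sqrt n)$.
\end{theorem}
\begin{proof}
Let $G$ be a NE and let $t(u,v)>0$. The node $z$ at distance $i\ge1$ from $u$ on a shortest path to $v$ satisfies $d(u,v)-1-d(z,v)=i-1$. The sum of these values along the path is at least $(d(u,v)-1)^2/2$. Summing Lemma~\ref{lem:gain}(a) over all $u$ and $z$ therefore gives $\sum_{u,v}t(u,v)(d(u,v)-1)^2\le2\alpha n^2$. By the Cauchy--Schwarz inequality, the inequality of arithmetic and geometric means, and \eqref{eq:opt},
\[
D(G)\le W+n\sqrt{2\alpha W}\le W+\sqrt n\,(\alpha n/2+W)\le(1+\sqrt n)\,\OPT .
\]
Lemma~\ref{lem:edges} with $k=2$ now yields the upper bound.

For the lower bound let $n\ge16$, $m=\lfloor\sqrt n/2\rfloor$ and $\alpha=m+1$. Take $m$ paths with $m$ edges each, which start in a common center and are otherwise disjoint. Call their other ends \emph{tips}. The remaining $n-1-m^2\ge n/2$ agents are \emph{clients} and are attached to the center as leaves. Root this tree at the center. Every agent owns the edges to her children and sends one unit of traffic to each child. Moreover, every client sends one unit to each tip.

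To have finite cost, an agent with children must buy an edge into the subtree of each child. Her current strategy is the only one which does so with the minimum number of edges and puts every child at distance $1$. A tip sends no traffic and buys nothing. For a client $u$, any node $z$ is at distance less than $m$ from at most one tip, so $\gain(u,z)\le m<\alpha$. By Lemma~\ref{lem:gain}(b), the tree is a strict NE. Its cost is at least $\frac n2\,m(m+1)$. Since $W\le n(m+1)$, we have $\OPT\le3n(m+1)$ by \eqref{eq:opt}. The ratio is at least $m/6$.
\end{proof}

Albers et al.~\cite{Al06} require positive traffic between all pairs of agents. This does not change the results. Both of our lower bound networks are connected strict equilibria. Adding a sufficiently small $\varepsilon>0$ to the traffic of every pair keeps them stable and changes the upper bound in \eqref{eq:opt} by an arbitrarily small amount. So the bounds $\Theta(n^{1/3})$ for symmetric traffic and $\Theta(\sqrt n)$ for general traffic also hold under this requirement.

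\section{Conclusion}
We have determined the worst-case Price of Anarchy of network creation with non-uniform interests. It is $\Theta(n^{1/3})$ when interests are mutual and $\Theta(\sqrt n)$ when they may be one-sided. The near-optimality of equilibria in the original game thus depends on its uniform interests. For friendship graphs the loss is largest when the edge price and the average number of friends are both around $n^{1/3}$, and it becomes subpolynomial once $\alpha\ge n$ or $\delta\ge\sqrt{\alpha n}$.

Our bounds for given $\alpha$ and $\delta$ are tight up to constant factors if $\alpha\delta^2\le n$. In the remaining range we do not know how much of the factor $\log^3n$ in Theorem~\ref{thm:fine} is needed, and we do not determine the PoA where the additive term dominates. It would also be interesting to know the Price of Stability, and whether natural dynamics can reach equilibria as bad as the ones constructed here.

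\begin{thebibliography}{99}
\bibitem{Al06} S.~Albers, S.~Eilts, E.~Even-Dar, Y.~Mansour, and L.~Roditty. On Nash equilibria for a network creation game. In \emph{SODA}, 2006. Journal version: \emph{ACM Transactions on Economics and Computation}, 2(1), 2014.
\bibitem{AHL02} N.~Alon, S.~Hoory, and N.~Linial. The Moore bound for irregular graphs. \emph{Graphs and Combinatorics}, 18(1):53--57, 2002.
\bibitem{ADDJS93} I.~Alth\"ofer, G.~Das, D.~Dobkin, D.~Joseph, and J.~Soares. On sparse spanners of weighted graphs. \emph{Discrete \& Computational Geometry}, 9:81--100, 1993.
\bibitem{AM19} C.~\`Alvarez and A.~Messegu\'e. On the price of anarchy for high-price links. In \emph{WINE}, 2019. arXiv:1909.09799.
\bibitem{BFLM19} D.~Bil\`o, T.~Friedrich, P.~Lenzner, and A.~Melnichenko. Geometric network creation games. In \emph{SPAA}, 2019. arXiv:1904.07001.
\bibitem{CHKS12} A.~Cord-Landwehr, M.~H\"ullmann, P.~Kling, and A.~Setzer. Basic network creation games with communication interests. In \emph{SAGT}, 2012. arXiv:1207.5419.
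\bibitem{De12} E.~D. Demaine, M.~Hajiaghayi, H.~Mahini, and M.~Zadimoghaddam. The price of anarchy in network creation games. \emph{ACM Transactions on Algorithms}, 8(2), Article 13, 2012.
\bibitem{Fab03} A.~Fabrikant, A.~Luthra, E.~Maneva, C.~H. Papadimitriou, and S.~Shenker. On a network creation game. In \emph{PODC}, pages 347--351, 2003.
\bibitem{Fri21} W.~Friedemann, T.~Friedrich, H.~Gawendowicz, P.~Lenzner, A.~Melnichenko, J.~Peters, D.~Stephan, and M.~Vaichenker. Efficiency and stability in Euclidean network design. In \emph{SPAA}, 2021.
\bibitem{GLW25} H.~Gawendowicz, P.~Lenzner, and L.~Weyand. Cooperation in bilateral generalized network creation. arXiv:2510.00239, 2025.
\bibitem{HM07} Y.~Halevi and Y.~Mansour. A network creation game with nonuniform interests. In \emph{WINE}, 2007.
\end{thebibliography}

\end{document}
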